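\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cpsi}{\check\psi}
\newcommand{\alf}{\overline{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
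\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Ground state wave functions of the massless Nelson model\\ and the Kirkwood--Thomas equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f^n_{P,\si}$ denote the $n$-photon component of the ground state of the massless Nelson model with total momentum $P$, infrared cut-off $\si$ and small coupling constant $\la$. We give a short, self-contained proof of the regularity theorem of Dybalski and Pizzo for these functions. Its central estimate is
\[
|\pa_P^\beta f^n_{P,\si}(k_1,\dots,k_n)|\le \frac{1}{\sqrt{n!}}\,\frac{(c|\la|)^n}{\si^{c\la^2}}\prod_{i=1}^n\frac{\mathbf 1_{[\si,1]}(|k_i|)}{|k_i|^{3/2}} .
\]
It was known for $|\beta|\le 2$, and we obtain it for all $\beta$, with $c$ depending on $|\beta|$. We write the ground state as an exponential in a weighted $L^1$ convolution algebra and find the exponent by the contraction principle. The construction works for complex $P$, uniformly in $\si$, so that the derivatives are controlled by Cauchy's estimate. Neither multi-scale analysis nor non-commutative recurrence relations are needed.
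\end{abstract}

\section{Introduction}

An electron coupled to massless bosons carries a cloud of soft photons whose shape depends on its momentum. Because of this cloud, the ground state at fixed total momentum leaves Fock space when the infrared cut-off is removed \cite{Fr73,Pi03}. Scattering theory therefore has to work with a cut-off $\si>0$ and to keep track of how the ground state and its momentum derivatives depend on $\si$. For the massless Nelson model the necessary estimates were proved by Dybalski and Pizzo \cite{DP2,DP3}. They enter the construction of two-electron, atom-electron and infraparticle scattering states \cite{DP1,DP4,BDG}. In this paper we show that they follow from the contraction principle and Cauchy's estimate, once the eigenvalue problem is posed in a suitable Banach algebra.

We first describe the tool. A vector in the symmetric Fock space is a function of a finite set $\om$ of photon momenta. Such functions can be multiplied by the rule
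\begin{equation}\label{conv}
(F*G)(\om):=\sum_{\eta\subset\om}F(\eta)\,G(\om\setminus\eta),
\end{equation}
and the vacuum $\Om$ is the unit. A creation operator is a multiplication in this algebra, while the photon energy $\Hf$, the photon momentum $\Pf$ and the annihilation operators are derivations. It is thus natural to look for an eigenvector in the form of a $*$-exponential $e^U$.

Let us apply this to the fiber Hamiltonian
\begin{equation}\label{H}
H_{P,\si}:=\tfrac12(P-\Pf)^2+\Hf+b(v)+b^*(v),
\end{equation}
whose form factor $v$ is defined in (\ref{v}) below. The equation $H_{P,\si}e^U=\cE e^U$ becomes
\begin{equation}\label{KT-intro}
\big(\Hf-P\cdot\Pf+\tfrac12\Pf^2\big)U+\tfrac12\sum_{j=1}^3(\Pf^jU)*(\Pf^jU)+b(v)U+v=\big(\cE-\tfrac12P^2\big)\Om .
\end{equation}
We call this the Kirkwood--Thomas equation. We study it in an $L^1$ norm in which each photon has the weight $\rho(k)=(\si+|k|)^{-2}$. Since $|v(k)|\le c|\la||k|\rho(k)$, the term $b(v)U$ is small compared with $\Hf U$. Since $|\Pf|\le\Hf$, the quadratic term is at most $\frac12\|\Hf U\|^2$. Hence (\ref{KT-intro}) is solved by a contraction in the norm $\|\Hf U\|$. No spectral gap and no self-adjointness are involved, so the argument is uniform in $\si$ and allows complex $P$.

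The wave functions $f^n_{P,\si}$ are then obtained from Fr\"ohlich's pull-through formula \cite{Fr73}, which expresses them as vacuum components of products of $n$ resolvents. In \cite{DP3} such products are differentiated for real $P$. A derivative adds a resolvent, which has to be absorbed by spectral estimates proved in \cite{DP2} by a long multi-scale induction. At second order the terms do not have the form these estimates require. A second formula is therefore derived in \cite{DP3} from a non-commutative recurrence relation and is analysed case by case. We know of no other proof in the literature.

Here we conjugate the resolvents by $e^U$ instead. The vector $e^U$ is infrared singular, but \emph{the conjugated Hamiltonian contains $U$ only through $\Pf U$, which is small uniformly in $\si$}. The conjugated resolvents therefore obey the bound of the free theory, also for complex momenta. The factor $e^U$ drops out of the final formula, because multiplication by it does not change the vacuum component. Thus $f^n_{P,\si}/f^0_{P,\si}$ is holomorphic in a complex neighbourhood of $P$ that does not depend on $\si$, with a uniform bound. The factor $\si^{-c\la^2}$ comes from the normalization alone.

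The ingredients of this argument have a history. The exponential ansatz is the coupled-cluster method of Coester and K\"ummel \cite{CK60}, which is also used as an approximation scheme in field theory, see e.g.\ \cite{CH12}. Kirkwood and Thomas \cite{KT83} turned an exponential ansatz into a rigorous construction for gapped quantum spin systems. Datta and Kennedy \cite{DK02} recast it as a contraction in an $\ell^1$ norm weighted by the unperturbed energy. Yarotsky \cite{Ya04} developed a version with creation operators, in which the conjugated Hamiltonian is estimated in a norm of the same type. The algebra (\ref{conv}) is Ruelle's \cite{Ru69}, and the picture of Fock space is Guichardet's \cite{Gu72}. The closest result for the Nelson model is due to Abdesselam and Hasler \cite{AH12}, who proved by a cluster expansion of the path integral that the ground state \emph{energy} is analytic in $P$ and $\la$. Our contribution is to make the Kirkwood--Thomas scheme work in this gapless model and to combine it with the pull-through formula at complex momenta. No result of the papers cited above is used in the proof.

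The plan is as follows. Section~\ref{s-results} defines the model and states the theorem. In Section~\ref{s-KT} we solve (\ref{KT-intro}) and bound the conjugated resolvent. Section~\ref{s-wave} contains the formula for the wave functions, and Section~\ref{s-der} the estimates on their derivatives. In the appendix we check that $e^U$ is the ground state and has the right phase.

\section{Preliminaries and results}\label{s-results}

We work in the setting of \cite{DP3}. Let $\cF$ be the symmetric Fock space over $L^2(\R^3)$, with annihilation and creation operators $b$, $b^*$, and let $\Hf=\mathrm d\Gamma(|k|)$, $\Pf=\mathrm d\Gamma(k)$. The ultraviolet cut-off is $\kappa=1$ and the infrared cut-off is $\si\in(0,1]$. Fix $0<\eps_0<1$. For $r>0$ let $\chi_r$ be a smooth, radial, non-increasing function which is supported in $\{|k|<r\}$ and equals one on $\{|k|\le(1-\eps_0)r\}$. Put $\chi_{[\si,r)}(k):=\mathbf 1_{\{|k|\ge\si\}}\chi_r(k)$. For $0\le\alf\le1/2$ and real $\la\neq0$ the form factor is
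\begin{equation}\label{v}
v(k):=\la\,\frac{\chi_{[\si,\kappa)}(k)\,|k|^{\alf}}{\sqrt{2|k|}} .
\end{equation}
By the Kato--Rellich theorem, the operator (\ref{H}) is self-adjoint and bounded below on $D(\Pf^2+\Hf)$ for $P\in\R^3$. Let $E_{P,\si}$ be the infimum of its spectrum, and let
\[
S:=\{P\in\R^3 : |P|<1/3\}.
\]

We write $\cpsi_{P,\si}$ for the normalized ground state and $f^n_{P,\si}$ for its $n$-particle components. The phase is fixed with the help of the dressing transformation
\begin{equation}\label{W}
W_{P,\si}:=e^{b^*(f_{P,\si})-b(f_{P,\si})},\qquad f_{P,\si}(k):=\frac{v(k)}{|k|-k\cdot\nabla E_{P,\si}} .
\end{equation}
The convention of \cite{DP2,DP3} is that $W_{P,\si}\cpsi_{P,\si}$ is the normalized projection of $\Om$ onto the ground state of $W_{P,\si}H_{P,\si}W_{P,\si}^*$. Equivalently,
\begin{equation}\label{phase}
\langle W_{P,\si}^*\Om,\cpsi_{P,\si}\rangle>0 .
\end{equation}
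That these definitions make sense is part of what we prove. Finally, let $\cA_{r_1,r_2}:=\{k\in\R^3: r_1<|k|<r_2\}$, $\kappa_*:=(1-\eps_0)^{-1}\kappa$ and
\begin{equation}\label{g}
g^n_\si(k_1,\dots,k_n):=\prod_{i=1}^n\frac{c|\la|\,\chi_{[\si,\kappa_*)}(k_i)\,|k_i|^{\alf}}{|k_i|^{3/2}},\qquad g^0_\si:=1 .
\end{equation}

\begin{thm}\label{main}
Let $0\le\alf\le1/2$, $0<|\la|\le\la_0\le1/1800$ and $\si\in(0,1]$. Then, for $P\in S$, $E_{P,\si}$ is a simple eigenvalue with a unique normalized eigenvector satisfying (\ref{phase}), and the following holds for all $n\geq 0$.
\begin{enumerate}
\item[(a)] $f^n_{P,\si}$ is supported in $\overline{\cA}_{\si,\kappa}^{\,\times n}$.
\item[(b)] The function $(P;k_1,\dots,k_n)\mapsto f^n_{P,\si}(k_1,\dots,k_n)$ is smooth on $S\times\cA_{\si,\infty}^{\times n}$. It extends continuously to $S\times\overline{\cA}_{\si,\infty}^{\,\times n}$, and so do all its derivatives.
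\item[(c)] For each $m\in\mathbb N$ there is a constant $c$, depending only on $m$ and $\chi_\kappa$, such that with $\delta_{\la_0}:=c\la_0^2$
\begin{equation}\label{main-bound}
\big|\pa_P^\beta\pa_{k_1}^{\gamma_1}\cdots\pa_{k_n}^{\gamma_n}f^n_{P,\si}(k_1,\dots,k_n)\big|
\le\frac{1}{\sqrt{n!}}\,\frac{1}{\si^{\delta_{\la_0}}}\Big(\prod_{i=1}^n|k_i|^{-|\gamma_i|}\Big)g^n_\si(k_1,\dots,k_n)
\end{equation}
whenever $|\beta|+|\gamma_1|+\dots+|\gamma_n|\le m$. For $\beta=0$ the factor $\si^{-\delta_{\la_0}}$ can be dropped.
\end{enumerate}
\end{thm}

The case $m=2$ contains the main theorem of Dybalski and Pizzo \cite[Theorem~2.2]{DP3}. Its three estimates concern $\pa_{k_l}^\gamma f^n_{P,\si}$ with $|\gamma|\le2$, $\pa_P^\beta f^n_{P,\si}$ with $|\beta|\le2$, and $\pa_{P^{j'}}\pa_{k_l^j}f^n_{P,\si}$.

\medskip
\noindent\textbf{Standing assumptions and conventions:}
\begin{enumerate}
\item The parameters $\alf,\la,\si$ are as in Theorem~\ref{main} and are mostly suppressed. We set $\eps:=36|\la|$, so that $\eps\le1/50$.
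\item Complex total momenta are taken from $\cP:=\{P\in\C^3:|P|<1/2\}$. On $\C^3$ the expressions $x\cdot y$ and $x^2$ are bilinear, and $|x|$ is the Hermitian norm.
\item Constants $c$, $C$ depend at most on $m$ and $\chi_\kappa$.
\item Consider a uniformly bounded family of functions whose value at each point is holomorphic in a parameter. By Cauchy's estimate it is holomorphic in the supremum norm. We use this for multiplication operators.
\end{enumerate}

\section{The Kirkwood--Thomas equation}\label{s-KT}

\subsection{Fock space combinatorics}

Let $\cC$ be the set of finite subsets (configurations) of $\R^3\setminus\{0\}$, with the measure
\[
\int d\om\,F(\om):=F(\emptyset)+\sum_{n\ge1}\frac1{n!}\int d^{3n}k\,F(\{k_1,\dots,k_n\}).
\]
Fubini's theorem and $\frac1{n!}\binom nl=\frac1{l!(n-l)!}$ give the standard identity
\begin{equation}\label{sumint}
\int d\om\sum_{\eta\subset\om}G(\eta,\om\setminus\eta)=\iint d\om\,d\om'\,G(\om,\om')
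\end{equation}
for non-negative or integrable $G$. In particular, a property that holds almost everywhere also holds for all subsets of almost every $\om$, and for $\om\cup\om'$ for almost every pair $(\om,\om')$. Equalities between functions on $\cC$ are meant almost everywhere. The point $\emptyset$ has measure one, so $F(\emptyset)$ is always defined.

We identify $\cF$ with $L^2(\cC)$ by $F(\{k_1,\dots,k_n\})=\sqrt{n!}\,F^n(k_1,\dots,k_n)$. Then $\Om$ is the indicator function of $\emptyset$, and $\Hf$, $\Pf$ are multiplications by $\Hf(\om)=\sum_{k\in\om}|k|$ and $\Pf(\om)=\sum_{k\in\om}k$. Moreover,
\[
(b(v)F)(\om)=\int d^3k\,v(k)F(\om\cup\{k\}),\qquad b^*(v)F=v*F,
\]
where $v$ is regarded as a function supported on one-point configurations. The product (\ref{conv}) is a finite sum at each $\om$. It is commutative and associative on all measurable functions. For $\C^3$-valued functions we put $A\odot A':=\sum_{j=1}^3A^j*A'^j$, so that $|A\odot A'|\le|A|*|A'|$.

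Let $\rho(k):=(\si+|k|)^{-2}$. For $w\in\{\rho,2\rho\}$ we write $w(\om):=\prod_{k\in\om}w(k)$ and define
\[
\|F\|_w:=\int d\om\,w(\om)|F(\om)|,\qquad X_w:=\{F:\|F\|_w<\infty\},
\]
and $Y_w:=\{F:(1+\Hf)F\in X_w\}$ with the norm $\|(1+\Hf)F\|_w$. For $w=\rho$ we drop the subscript. Note that $|F(\emptyset)|\le\|F\|\le\|F\|_{2\rho}$. The larger weight is needed only to justify the pull-through formula.

\begin{lem}\label{algebra}
Let $w\in\{\rho,2\rho\}$.
\begin{enumerate}
\item[(a)] $X_w$ and $Y_w$ are commutative Banach algebras with unit $\Om$.
\item[(b)] $\|v\|_w\le\eps$ and $\|b(v)F\|_w\le\eps\|\Hf F\|_w$.
\item[(c)] Let $D$ be one of $\Hf$, $\Pf^j$, $b(v)$, and let $U,F\in Y_w$. Then
\[
D(e^U*F)=e^U*\big(DF+(DU)*F\big).
\]
For $D=\Hf,\Pf^j$ this holds for every measurable $F$.
\item[(d)] $\cF\subset X$ and $D(\Pf^2+\Hf)\subset Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (\ref{sumint}), since for disjoint $\om,\om'$ the weight $w$ is multiplicative and $1+\Hf$ is submultiplicative.

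The function $v$ vanishes unless $\si\le|k|\le1$, and there $|v(k)|\le|\la|(2|k|)^{-1/2}$ and $(2|k|)^{-2}\le\rho(k)\le|k|^{-2}$. Hence
\begin{equation}\label{v-bounds}
\int d^3k\,2\rho(k)|v(k)|\le8\sqrt2\,\pi|\la|\le\eps,\qquad |v(k)|\le\eps|k|\rho(k).
\end{equation}
The first inequality gives $\|v\|_w\le\eps$. By the second one and (\ref{sumint}),
\[
\|b(v)F\|_w\le\eps\int d\om\int d^3k\,|k|\,w(\om\cup\{k\})\,|F(\om\cup\{k\})|=\eps\|\Hf F\|_w .
\]

For (c), the functions $\Hf$ and $\Pf^j$ are additive on disjoint unions, so they obey the Leibniz rule $D(F*G)=DF*G+F*DG$ on all functions. For $b(v)$ and $F,G\in Y_w$ the Leibniz rule follows by integrating
\[
(F*G)(\om\cup\{k\})=\sum_{\eta\subset\om}\big[F(\eta\cup\{k\})\,G(\om\setminus\eta)+F(\eta)\,G((\om\setminus\eta)\cup\{k\})\big]
\]
against $v(k)$. Each $D$ is bounded from $Y_w$ to $X_w$, so the exponential series gives $De^U=e^U*DU$.

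Part (d) is the Cauchy--Schwarz inequality, since $\int d\om\,\rho(\om)^2=\exp\int d^3k\,\rho(k)^2<\infty$.
\end{proof}

From now on $H_Q$, for $Q\in\C^3$, denotes the expression (\ref{H}) with $P=Q$, applied pointwise to a function in $Y$. The result is a measurable function, not necessarily in $X$. For real $Q$ this extends the operator $H_{Q,\si}$.

\subsection{Solution of the equation}

For $P\in\cP$, $K\in\C^3$ and $s\in\C$ we define the following function on $\cC$:
\begin{equation}\label{d}
d(P,K,s):=s+\Hf-P\cdot(K+\Pf)+\tfrac12(K+\Pf)^2 .
\end{equation}
We write $d_P:=d(P,0,0)$. Since $|\Pf|\le\Hf$, we have $\Re d_P\ge\Hf/2$.

\begin{prop}\label{fixed}
There is a holomorphic map $\cP\ni P\mapsto U_P\in Y_{2\rho}$ such that $U_P(\emptyset)=0$, $\|\Hf U_P\|_{2\rho}\le4\eps$ and
\begin{equation}\label{KT}
d_PU_P+\tfrac12(\Pf U_P)\odot(\Pf U_P)+b(v)U_P+v=\big(\cE(P)-\tfrac12P^2\big)\Om,
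\end{equation}
where $\cE(P):=\frac12P^2+(b(v)U_P)(\emptyset)$. For real $P$, both $U_P$ and $\cE(P)$ are real.
\end{prop}

\begin{proof}
Let $V$ be the closed subspace of $Y_{2\rho}$ of functions which vanish at $\emptyset$ and on every configuration containing a point with $|k|<\si$. These functions are supported where $\Hf\ge\si$, so $\|\Hf U\|_{2\rho}$ is an equivalent norm on $V$. For $U\in V$ set $(T_PU)(\emptyset):=0$ and
\[
T_PU:=-d_P^{-1}\Big(v+b(v)U+\tfrac12(\Pf U)\odot(\Pf U)\Big)\quad\text{on }\cC\setminus\{\emptyset\}.
\]
The function $T_PU$ again has the vanishing property that defines $V$. Let $U,U'$ lie in the closed ball of radius $4\eps$ in $V$. By $|\Hf/d_P|\le2$ and Lemma~\ref{algebra},
\begin{align*}
\|\Hf T_PU\|_{2\rho}&\le2(\eps+4\eps^2+8\eps^2)\le4\eps,\\
\|\Hf(T_PU-T_PU')\|_{2\rho}&\le2(\eps+4\eps)\|\Hf(U-U')\|_{2\rho}\le\tfrac15\|\Hf(U-U')\|_{2\rho}.
\end{align*}
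So $T_P$ has a fixed point $U_P$ in this ball. It solves (\ref{KT}) off $\emptyset$, and at $\emptyset$ equation (\ref{KT}) is the definition of $\cE(P)$. The iterates $T_P^l(0)$ are holomorphic in $P$, are real for real $P$, and converge to $U_P$ uniformly on $\cP$.
\end{proof}

\subsection{The conjugated resolvent}

For $F\in Y$ we define
\[
B(P,K)F:=(\Pf U_P)\odot\big((K+\Pf)F\big)+b(v)F,\qquad L(P,K,s):=d(P,K,s)+B(P,K).
\]

\begin{lem}\label{conj}
For $P\in\cP$, $K\in\C^3$, $s\in\C$ and $F\in Y$,
\begin{equation}\label{conj-eq}
\big(H_{P-K}+s-\cE(P)\big)(e^{U_P}*F)=e^{U_P}*L(P,K,s)F .
\end{equation}
\end{lem}

\begin{proof}
Write $U=U_P$, $A:=\Pf U$ and $\Pi:=P-K-\Pf$. Lemma~\ref{algebra}(c) gives $\Pi^j(e^U*F)=e^U*(\Pi^jF-A^j*F)$. We apply this twice and use $\Pi^j(A^j*F)=A^j*\Pi^jF-(\Pf^jA^j)*F$ to get
\[
\tfrac12\Pi^2(e^U*F)=e^U*\Big(\tfrac12\Pi^2F-A\odot(\Pi F)+\tfrac12(\Pf^2U+A\odot A)*F\Big).
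\]
Here $-A\odot(\Pi F)=A\odot((K+\Pf)F)-(P\cdot\Pf U)*F$, and $\frac12\Pi^2+\Hf+s=\frac12P^2+d(P,K,s)$. Applying Lemma~\ref{algebra}(c) also to $\Hf$ and $b(v)$, we find that the left side of (\ref{conj-eq}) equals
\[
e^U*\Big(L(P,K,s)F+\big(\tfrac12P^2-\cE(P)\big)F+\big[d_PU+\tfrac12A\odot A+b(v)U+v\big]*F\Big).
\]
The last two terms cancel by (\ref{KT}).
\end{proof}

For $t\ge0$ let
\[
\cD_t:=\big\{(K,s)\in\C^3\times\C:\ |K|\le\tfrac98t,\ \ \Re s\ge\tfrac78t,\ \ |\Im K|^2\le\tfrac18t\big\}.
\]

\begin{prop}\label{resolvent}
Let $P\in\cP$ and $(K,s)\in\cD_t$. Then
\begin{equation}\label{apriori}
\|(t+\Hf)F\|\le8\,\|L(P,K,s)F\|\qquad\text{for all }F\in Y .
\end{equation}
If $t>0$, then for every $G\in X$ the equation $L(P,K,s)F=G$ has exactly one solution $F=:R(P,K,s)G$ in $Y$. As an operator on $X$, $R(P,K,s)$ is holomorphic in the interior of $\cP\times\cD_t$ and satisfies
\begin{equation}\label{Rbound}
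\|R(P,K,s)\|\le8/t .
\end{equation}
\end{prop}

\begin{proof}
We have $|K+\Pf|\le\frac98t+\Hf$ and $\Re(K+\Pf)^2\ge-|\Im K|^2$. Hence
\[
\Re d\ge\tfrac78t+\Hf-\tfrac12\big(\tfrac98t+\Hf\big)-\tfrac1{16}t\ge\tfrac14(t+\Hf).
\]
By Proposition~\ref{fixed} and Lemma~\ref{algebra},
\[
\|BF\|\le\big(\tfrac98\cdot4\eps+\eps\big)\|(t+\Hf)F\|\le\tfrac18\|(t+\Hf)F\| .
\]
These two bounds give (\ref{apriori}), whose right side is allowed to be infinite. For $t>0$ they also show that $d^{-1}:X\to Y$ is bounded and that $\|Bd^{-1}\|\le1/2$ on $X$. Thus $R:=d^{-1}(1+Bd^{-1})^{-1}$ provides a solution. Uniqueness and (\ref{Rbound}) follow from (\ref{apriori}). The operators $d^{-1}:X\to Y$ and $B:Y\to X$ are holomorphic in the parameters, and hence so is $R$.
\end{proof}

\section{Ground state wave functions of the Nelson model}\label{s-wave}

\subsection{Products of resolvents at complex momenta}

Let $P\in\cP$ and $k=(k_1,\dots,k_n)\in(\R^3\setminus\{0\})^n$. For $I\subset\{1,\dots,n\}$ put $K_I:=\sum_{i\in I}k_i$ and $s_I:=\sum_{i\in I}|k_i|$, and note that $(K_I,s_I)\in\cD_{s_I}$. We define $h_I\in Y$ recursively by
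\begin{equation}\label{h}
h_\emptyset:=\Om,\qquad h_I:=-R(P,K_I,s_I)\sum_{i\in I}h_{I\setminus\{i\}},
\end{equation}
and we set $u^n(P;k):=h_{\{1,\dots,n\}}(\emptyset)$. In particular, $u^0=1$.

\begin{lem}\label{holo}
For each $k$, the function $(P,z)\mapsto u^n(P;k+z)$, defined for small real $z$, extends holomorphically to $\cP\times\cN(k)$, where
\[
\cN(k):=\Big\{z\in(\C^3)^n:\ |z_i|<|k_i|/24\text{ for all }i,\ \ \sum_i|z_i|<1\Big\}.
\]
On this set
\begin{equation}\label{ubound}
|u^n(P;k+z)|\le\prod_{i=1}^n\frac{8}{|k_i|}.
\end{equation}
\end{lem}

\begin{proof}
Let $z\in\cN(k)$. Then $|(k_i+z_i)^2-k_i^2|\le3|k_i||z_i|<k_i^2/8$. So the principal root $r_i:=\sqrt{(k_i+z_i)^2}$ is holomorphic, and
\[
\big|r_i-|k_i|\big|\le\frac{|r_i^2-k_i^2|}{|k_i|}<\frac{|k_i|}8 .
\]
For $I\ne\emptyset$ put $K_I(z):=\sum_{i\in I}(k_i+z_i)$, $s_I(z):=\sum_{i\in I}r_i$ and $t_I:=\sum_{i\in I}|k_i|$. Then
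\[
|K_I(z)|<\tfrac{25}{24}t_I,\qquad\Re s_I(z)>\tfrac78t_I,\qquad|\Im K_I(z)|^2\le\sum_{i\in I}|z_i|<\tfrac1{24}t_I ,
\]
so $(K_I(z),s_I(z))$ lies in the interior of $\cD_{t_I}$. By Proposition~\ref{resolvent}, the recursion (\ref{h}) with these arguments defines holomorphic $X$-valued functions of $(P,z)$. For real $z$ they are the $h_I$ associated with $k+z$. By (\ref{Rbound}) and induction on the size of $I$,
\[
\|h_I\|\le\frac8{t_I}\sum_{i\in I}\ \prod_{l\in I\setminus\{i\}}\frac8{|k_l|}=\prod_{l\in I}\frac8{|k_l|}.
\]
Since $|h_I(\emptyset)|\le\|h_I\|$, this proves (\ref{ubound}).
\end{proof}

\subsection{Formula for the ground state wave functions}

Let $\psi_P:=e^{U_P}\in Y_{2\rho}$. Since $U_P(\emptyset)=0$, we have $\psi_P(\emptyset)=1$. Since $L(P,0,0)\Om=0$, Lemma~\ref{conj} gives
\begin{equation}\label{eigen}
H_P\psi_P=\cE(P)\psi_P .
\end{equation}
The next statement is the pull-through formula of \cite{Fr73}, written in the algebra $X$.

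\begin{prop}\label{pull}
For $P\in\cP$ and almost every $k_1,\dots,k_n$,
\begin{equation}\label{psi}
\psi_P(\{k_1,\dots,k_n\})=v(k_1)\cdots v(k_n)\,u^n(P;k_1,\dots,k_n).
\end{equation}
\end{prop}

\begin{proof}
Drop the index $P$ and put $\psi_\om(\om'):=\psi(\om\cup\om')$. By (\ref{sumint}),
\[
\int d\om\,\rho(\om)\,\|(1+\Hf)\psi_\om\|\le\|(1+\Hf)\psi\|_{2\rho}<\infty,
\]
so $\psi_\om\in Y$ for almost every $\om$. Evaluating (\ref{eigen}) at $\om\cup\om'$ gives, for almost every $\om$,
\[
\big(H_{P-\Pf(\om)}+\Hf(\om)-\cE(P)\big)\psi_\om=-\sum_{k\in\om}v(k)\,\psi_{\om\setminus\{k\}} .
\]
The right side collects the terms of $v*\psi$ in which the created photon belongs to $\om$. Let $F_\om:=e^{-U}*\psi_\om\in Y$. Then $F_\emptyset=\Om$, and Lemma~\ref{conj} and Proposition~\ref{resolvent} give, for $\om\ne\emptyset$,
\[
F_\om=-R\big(P,\Pf(\om),\Hf(\om)\big)\sum_{k\in\om}v(k)\,F_{\om\setminus\{k\}} .
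\]
Comparing with (\ref{h}), we obtain $F_{\{k_1,\dots,k_n\}}=v(k_1)\cdots v(k_n)\,h_{\{1,\dots,n\}}$ by induction. Finally, $F_\om(\emptyset)=\psi_\om(\emptyset)=\psi(\om)$, because $e^{-U}(\emptyset)=1$.
\end{proof}

For $P\in\cP$ we define, without complex conjugation, $Z(P):=\int d\om\,\psi_P(\om)^2$. By (\ref{v}),
\[
\int d^3k\,\frac{64\,v(k)^2}{|k|^2}\le x:=128\pi\la^2\log(1/\si).
\]
Hence (\ref{ubound}) and (\ref{psi}) show that $\psi_P\in\cF$. By dominated convergence they also show that $Z$ is holomorphic on $\cP$, with
\begin{equation}\label{Z}
|Z(P)-1|\le e^x-1 .
\end{equation}
For real $P$ the function $\psi_P$ is real, so $Z(P)=\|\psi_P\|_\cF^2\ge1$.

\begin{prop}\label{ground}
For $P\in S$, $E_{P,\si}=\cE(P)$ is a simple eigenvalue of $H_{P,\si}$. The normalized eigenvector satisfying (\ref{phase}) is $\cpsi_{P,\si}=Z(P)^{-1/2}\psi_P$. Consequently,
\begin{equation}\label{formula}
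f^n_{P,\si}(k_1,\dots,k_n)=\frac1{\sqrt{n!}}\,Z(P)^{-1/2}\,v(k_1)\cdots v(k_n)\,u^n(P;k_1,\dots,k_n).
\end{equation}
\end{prop}

The proof is given in Appendix~\ref{app}.

\section{Derivatives of $f^n_{P,\si}$}\label{s-der}

\subsection{The normalization factor}

\begin{lem}\label{norm}
For $P\in S$ we have $Z(P)^{-1/2}\le1$, and $|\pa_P^\beta Z(P)^{-1/2}|\le\si^{-c\la^2}$ for $|\beta|\le m$.
\end{lem}

\begin{proof}
Let $y:=e^x-1\ge0$. The polydisc of radius $1/12$ around any $P\in S$ lies in $\cP$. So (\ref{Z}) and Cauchy's estimate give $|\pa^\beta Z(P)|\le Cy$ for $1\le|\beta|\le m$. For such $\beta$, the derivative $\pa^\beta Z^{-1/2}$ is a fixed linear combination of terms
\[
Z^{-1/2-l}\,\pa^{\beta_1}Z\cdots\pa^{\beta_l}Z,\qquad1\le l\le m,\quad1\le|\beta_i|\le m .
\]
Using $Z\ge1$ and Bernoulli's inequality, we obtain, with a larger constant $C\ge1$,
\[
|\pa^\beta Z^{-1/2}|\le\sum_{l=1}^m(Cy)^l\le(1+Cy)^m\le(1+y)^{Cm}=\si^{-128\pi Cm\la^2}.\qedhere
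\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The assertion about the eigenvalue is Proposition~\ref{ground}. Part (a) is read off from (\ref{formula}).

On $\cA_{\si,\infty}$ the form factor coincides with $v_0(k):=\la\chi_\kappa(k)|k|^{\alf}/\sqrt{2|k|}$, which is smooth on $\R^3\setminus\{0\}$. If we replace $v$ by $v_0$ in (\ref{formula}), the right side becomes a smooth function on $S\times(\R^3\setminus\{0\})^n$, by Lemma~\ref{holo}. This proves (b).

For $n=0$, part (c) is Lemma~\ref{norm}. Let $n\ge1$. We may assume that $\si\le|k_i|\le1$ for all $i$, since the left side of (\ref{main-bound}) vanishes if some $|k_i|>1$. In this region $\chi_{[\si,\kappa_*)}(k_i)=1$ and
\begin{equation}\label{v-der}
|\pa^\gamma v_0(k_i)|\le C|\la|\,|k_i|^{\alf-1/2-|\gamma|},\qquad|\gamma|\le m .
\end{equation}
A derivative of order at most $m$ involves at most $m$ of the variables $k_i$. For these we let each component of $z_i$ range over a disc of radius $|k_i|/(48m)$, and for the others we put $z_i=0$. Then $z\in\cN(k)$. We also let each component of $P$ range over a disc of radius $1/12$. Cauchy's estimate and (\ref{ubound}) give
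\begin{equation}\label{u-der}
\big|\pa_P^\beta\pa_{k_1}^{\gamma_1}\cdots\pa_{k_n}^{\gamma_n}u^n(P;k)\big|\le C\prod_{i=1}^n\frac{8}{|k_i|^{1+|\gamma_i|}}
\end{equation}
for all derivatives of total order at most $m$.

Now differentiate (\ref{formula}). Each $P$-derivative falls on $Z^{-1/2}$ or on $u^n$, and each $k_i$-derivative falls on $v_0(k_i)$ or on $u^n$. So there are at most $2^m$ terms, and we bound them by Lemma~\ref{norm}, (\ref{v-der}) and (\ref{u-der}). As $n\ge1$, all constants can be absorbed into the factor $c^n$ in (\ref{g}). This gives (\ref{main-bound}). If $\beta=0$, the factor $Z^{-1/2}\le1$ is not differentiated and no power of $\si$ appears. \qed

\begin{rem}
The regularity bounds of \cite{DP2}, which are an input in \cite{DP3}, come out as by-products. Squaring (\ref{main-bound}), integrating and summing over $n$ gives $\|\pa_P^\beta\cpsi_{P,\si}\|_\cF\le C\si^{-c\la_0^2}$ for $|\beta|\le m$. By (\ref{E-bound}) below and Cauchy's estimate, every derivative of $E_{P,\si}$ is bounded on $S$ uniformly in $\si$, in agreement with \cite{AH12}.
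\end{rem}

\appendix

\section{Proof of Proposition~\ref{ground}}\label{app}

Fix $P\in S$ and write $H=H_{P,\si}$, $U=U_P$, $\psi=\psi_P$. On the support of the $n$-particle part of $\psi$ we have $\Pf^2+\Hf\le2n^2$. So (\ref{ubound}) and (\ref{psi}) imply $\psi\in D(\Pf^2+\Hf)$. By (\ref{eigen}), $\cE(P)$ is an eigenvalue of $H$, and hence $E_{P,\si}\le\cE(P)$.

\medskip
\noindent\textbf{There is no spectrum below $\cE(P)$.} Let $\mu<E_{P,\si}$ and $t:=\cE(P)-\mu>0$. For $\varphi\in\cF$ we have $(H-\mu)^{-1}\varphi\in Y$ by Lemma~\ref{algebra}(d). Lemma~\ref{conj} and Proposition~\ref{resolvent} then give $(H-\mu)^{-1}\varphi=e^U*R(P,0,t)(e^{-U}*\varphi)$. Iterating, we get
\[
\|(H-\mu)^{-l}\varphi\|\le\|e^U\|\,\|e^{-U}*\varphi\|\,(8/t)^l,\qquad l\in\mathbb N .
\]
Suppose that $|\varphi(\om)|\le M\rho(\om)$ for some $M$. Such vectors are dense in $\cF$, and for them
\[
\langle\varphi,(H-\mu)^{-l}\varphi\rangle\le M\|e^U\|\,\|e^{-U}*\varphi\|\,(8/t)^l .
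\]
As $l$ is arbitrary, the spectral measure of $\varphi$ for the positive operator $(H-\mu)^{-1}$ is supported in $[0,8/t]$. By density, the norm of this operator on $\cF$ is at most $8/t$. This means that $\cE(P)-\mu\le8(E_{P,\si}-\mu)$. Letting $\mu\uparrow E_{P,\si}$, we conclude that $\cE(P)=E_{P,\si}$.

\medskip
\noindent\textbf{The eigenvalue is simple.} Let $H\varphi=\cE(P)\varphi$. Then $F:=e^{-U}*\varphi\in Y$ satisfies $L(P,0,0)F=0$ by Lemma~\ref{conj}. Estimate (\ref{apriori}) with $t=0$ gives $\Hf F=0$. So $F$ is a multiple of $\Om$, and $\varphi$ is a multiple of $\psi$.

\medskip
\noindent\textbf{The phase.} By Proposition~\ref{fixed} and Lemma~\ref{algebra}(b), $\cE$ is holomorphic on $\cP$ and satisfies there
\begin{equation}\label{E-bound}
\big|\cE(P)-\tfrac12P^2\big|\le\|b(v)U_P\|\le4\eps^2 .
\end{equation}
Cauchy's estimate on discs of radius $1/6$ gives $|\nabla E_{P,\si}|\le\frac13+24\eps^2\le\frac12$ on $S$. So (\ref{W}) is well defined, and $|f_{P,\si}(k)|\le2|v(k)|/|k|\le\rho(k)$ by (\ref{v-bounds}). Therefore
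\[
\ell(F):=\int d\om\,F(\om)\prod_{k\in\om}\big(-f_{P,\si}(k)\big)
\]
is a continuous functional on $X$. It satisfies $\ell(\Om)=1$, and it is multiplicative by (\ref{sumint}). The coherent state $W_{P,\si}^*\Om$ is a positive multiple of the function $\prod_{k\in\om}(-f_{P,\si}(k))$. Hence $\langle W_{P,\si}^*\Om,\psi\rangle$ is a positive multiple of $\ell(e^U)=e^{\ell(U)}$, which is positive because $U$ is real. Thus $Z(P)^{-1/2}\psi$ satisfies (\ref{phase}), and (\ref{formula}) follows from (\ref{psi}). \qed

\end{document}
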